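\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Pour-El's Theorem with an Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\phi}{\varphi}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\IS}{\mathsf{IS}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\IF}{\mathsf{IF}}
\newcommand{\EF}{\mathsf{EF}}

\begin{document}
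\maketitle

\begin{abstract}
Pour-El proved that effectively essentially incomplete c.e.\ theories are effectively inseparable. Kurahashi and Visser strengthened this by constraining the witnessing sentences, and they added a hereditary version. We keep the theories c.e.\ but let the witnessing functions use an oracle $A$. We show that both theorems hold for $A$ if and only if $A$ computes no diagonally non-computable function. We then classify all the ways in which the notions of Kurahashi and Visser, with a c.e.\ constraint on the witnesses, can depend on the oracle. In particular, we determine the valid implications between them for every oracle.
\end{abstract}

\section{Introduction}

Suppose that an algorithm finds, for each consistent c.e.\ extension of a consistent c.e.\ theory $U$, a sentence independent of that extension. Pour-El~\cite{PE68} showed that $U$ is then effectively inseparable, even if the algorithm works only on indices of finite extensions. Kurahashi and Visser~\cite[Theorem 3.1]{KV24} strengthened this: a constraint on the independent sentences can be passed on to the sentences that witness inseparability. Some hypothesis of effectiveness is needed, since Ehrenfeucht~\cite{Ehr61} constructed an essentially incomplete theory that is computably separable.

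How much effectiveness is needed? To make the question precise, we allow the witnessing functions to consult an oracle $A$, while the theories and the separating sets remain c.e. This differs from the routine relativisation, in which the theories would be c.e.\ in $A$ too. An extension can no longer run the witnessing function on its own index, so the proofs by the Recursion Theorem are not available. For computable $A$ we recover the effective notions, and for the halting set $K$ we recover the classical non-effective ones. Thus Pour-El's theorem and Ehrenfeucht's example lie at the two ends of one scale.

We locate the dividing line. \emph{The theorem of Kurahashi and Visser holds for $A$ exactly when $A$ computes no diagonally non-computable function.} The same is true of their hereditary version~\cite[Theorem 5.3]{KV24}. So both theorems extend, for example, to every Turing incomplete c.e.\ oracle and to every $1$-generic oracle.

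A single finitely axiomatised theory refutes both theorems for all the remaining oracles. It is computably separable. Yet for each of its consistent c.e.\ extensions we can compute an infinite sequence of sentences of which all but at most one are independent. Moreover, every c.e.\ theory consistent with it is creative, which strengthens Ehrenfeucht's result.

It is natural to ask next whether there are other relations between the notions. We find one more: the passage from finite to arbitrary extensions is valid exactly when $A$ does not compute $K$. We then prove that, when the witnesses are constrained to lie in a c.e.\ set, there are no others. The sets of oracles that witness the various notions can be prescribed freely, subject to these theorems, the obvious inclusions and a definability condition. As a consequence we characterise the oracles for which the \emph{unrelativised} conclusion still follows. They include all $2$-generic sets.

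Among recent work on these notions, Cheng~\cite{Cheng} studies characterisations of effective inseparability, Kurahashi and Visser~\cite{KV25} show that computable witnesses of if-essential incompleteness cannot be extensional, and Lengyel~\cite{Len26} treats essential incompleteness in recursion categories. We know of no earlier treatment of the question considered here.

\subsection{Overview of the Paper}

Section~\ref{notions} fixes the notions and collects the results that we use. Section~\ref{positive} contains the positive theorems, and Section~\ref{sharp} shows that the range of oracles is optimal. The classification is in Section~\ref{landscape}, which can be read independently of Section~\ref{sharp}. Figure~\ref{fig} summarises the implications.

\section{Notions and Basic Facts}\label{notions}

\subsection{Theories}

We use the notation of~\cite{KV24}. A theory is a set of axioms in a given signature, and sentences are identified with their codes. Throughout, $U$ is a consistent c.e.\ theory. An \emph{extension} of $U$ is a theory $V\supseteq U$ in the same signature. It is \emph{finite} if $V\setminus U$ is finite. We write $V_\fp$ and $V_\fr$ for the sets of sentences provable and refutable in $V$, and $0_U$ for predicate logic in the signature of $U$. The sets $\mc Z$ and $\mc W$ \emph{weakly biseparate} $\mc X$ and $\mc Y$ if $\mc X\subseteq\mc Z$, $\mc Y\subseteq \mc W$ and $\mc Z\cap\mc Y=\mc W\cap\mc X=\emptyset$.

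The $e$-th c.e.\ set is $\W_e$, and the $e$-th partial computable function is $\{e\}$. For c.e.\ conditions $P$ and $Q$, the witness comparison $P\leq Q$ says that $P$ is verified at a stage before which $Q$ has not been verified. Similarly, $P<Q$ says that $P$ is verified at a stage by the end of which $Q$ has not been verified.

\subsection{Witnesses and Spectra}

Each notion that we consider asks, given an \emph{instance}, for a sentence that the instance does not \emph{exclude}. There are seven such \emph{tasks}.
\begin{center}\small
\begin{tabular}{lll}
task & instance & excluded sentences\\ \hline
$\SI$ & $(i,j)$: $\W_i,\W_j$ weakly biseparate $0_{U\fp},U_\fr$ & $\W_i\cup\W_j$\\
$\IS$ & $(i,j)$: $\W_i,\W_j$ weakly biseparate $U_\fp,U_\fr$ & $\W_i\cup\W_j$\\
$\HC$ & $(i,j)$: $U\cup\W_i$ is consistent, $\W_{i\fp}\cap\W_j=\emptyset$ & $\W_{i\fp}\cup\W_j$\\
$\CR$ & $(i,j)$: as for $\HC$, with $U\subseteq\W_i$ & $\W_{i\fp}\cup\W_j$\\
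$\IC$ & $i$: $\W_i$ is a consistent extension of $U$ & $\W_{i\fp}\cup\W_{i\fr}$\\
$\IF$ & $i$: $\W_i$ is a consistent finite extension of $U$ & $\W_{i\fp}\cup\W_{i\fr}$\\
$\EF$ & a sentence $\theta$ consistent with $U$ & $(U+\theta)_\fp\cup(U+\theta)_\fr$
\end{tabular}
\end{center}

\begin{defn}
Let $t$ be a task and $\mc X$ a set of sentences. A \emph{$t$-witness in $\mc X$} is a partial function that is defined on every $t$-instance and returns a member of $\mc X$ that the instance does not exclude. The \emph{spectrum} $\Spec_t(U,\mc X)$ is the class of oracles $A\subseteq\omega$ for which there is a partial $A$-computable $t$-witness in $\mc X$. We omit $\mc X$ when it is the set of all sentences.
\end{defn}

For computable $A$ these are, in order, the notions of~\cite{KV24} called strong effective $\mc X$-inseparability, effective $\mc X$-inseparability, effective essential hereditary $\mc X$-creativity, effective essential $\mc X$-creativity, and effective essential, if-essential and ef-essential $\mc X$-incompleteness.\footnote{We orient $\SI$ as in the proof of~\cite[Theorem 5.3]{KV24} and take $\HC$ in the form of~\cite[Lemma 5.2(ii)]{KV24}. The equivalences in that lemma, and between (a)--(f) of~\cite[Theorem 2.9]{KV24}, are proved by translating indices and so hold for every oracle. In particular, uniform essential incompleteness has the same spectrum as $\IS$.} For general $A$ we write `$A$-effective'. If $\mc F$ is any function from sets of sentences to sets of sentences, we call $U$ \emph{$A$-effectively if-essentially $\mc F$-incomplete} if it has a partial $A$-computable $\IF$-witness $\Phi$ with $\Phi(i)\in\mc F(\W_i)$ for every instance $i$.

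Let $\preceq$ be the partial order on the tasks generated by
\[
\SI\preceq\HC\preceq\CR,\qquad \SI\preceq\IS\preceq\CR,\qquad \CR\preceq\IC\preceq\IF\preceq\EF.
\]

\begin{lem}\label{easy}
If $t\preceq u$, then $\Spec_t(U,\mc X)\subseteq\Spec_u(U,\mc X)$.
\end{lem}

\begin{proof}
We turn a $u$-instance computably into a $t$-instance that excludes at least as much. For $\SI\preceq\HC$ and $\IS\preceq\CR$, use $(\W_{i\fp},\W_j\cup U_\fr)$. For $\CR\preceq\IC$, use $(\W_i,\W_{i\fr})$. For $\IF\preceq\EF$, use $U\cup\{\theta\}$. In the other generating cases, keep the instance.
\end{proof}

\subsection{Diagonal Non-Computability}

A total function $f$ is \emph{diagonally non-computable} if there is no $e$ such that $\{e\}(e)$ converges to $f(e)$. Let $\DNC$ be the class of oracles that compute such a function, and let $\Cone:=\{A\mid K\leq_{\rm T}A\}$. It is standard that $\DNC$ includes $\Cone$, has measure one, and contains no $1$-generic set; see~\cite{DH10}. By Arslanov's completeness criterion~\cite{Ars81,JLSS89}, it contains no Turing incomplete c.e.\ set. The next lemma is also well known (cf.~\cite{Joc89}).

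\begin{lem}\label{avoid}
Let $A\in\DNC$. Given $i$ and $b\geq 1$ with $|\W_i|\leq b$, we can $A$-computably find a number outside $\W_i$.
\end{lem}

\begin{proof}
Read numbers as $b$-tuples. For $r<b$, find $e_r$ such that $\{e_r\}(e_r)$ is the $r$-th entry of the $r$-th tuple enumerated in $\W_i$, if there is one. Return $\langle f(e_0),\dots,f(e_{b-1})\rangle$, where $f\leq_{\rm T}A$ is diagonally non-computable.
\end{proof}

\subsection{Propositional Theories}\label{propositional}

We build our examples in propositional logic with countably many atoms. We transfer them to predicate logic by the following theorem, which was announced by Hanf~\cite{Hanf75}.

\begin{thm}[Peretyat'kin {\cite[Theorem 7.1.3]{Per97}}]\label{pere}
For each consistent c.e.\ propositional theory $B$ there are a sentence $\alpha$ of a finite signature and a computable map $h$ from propositional formulas to sentences that induces an isomorphism of the Lindenbaum algebra of $B$ onto that of $\alpha$.
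\end{thm}

The theorem is usually stated for first-order $B$. The propositional case follows by substituting for the atoms the independent generators of Janiczak's theory of an equivalence relation; see~\cite[Section 2.3]{Vis22} for both results.

Given $B$, $\alpha$ and $h$, we put $\phi^*:=(\alpha\to h(\phi))$ and $\Gamma^*:=\{\phi^*\mid\phi\in\Gamma\}$. For a sentence $\theta$ we find by search a formula $\theta^\circ$ with $\alpha\vdash\theta\leftrightarrow h(\theta^\circ)$. The maps $*$ and $\circ$ induce mutually inverse isomorphisms of the Lindenbaum algebras. Hence
\[
{\vdash\phi^*}\ \text{ iff }\ B\vdash\phi,\qquad\text{and}\qquad
\alpha+\Gamma^*\vdash\theta\ \text{ iff }\ B+\Gamma\vdash\theta^\circ.
\]
Our theories will have the form $U=\alpha+T^*$ for a consistent c.e.\ $T\supseteq B$. If $T=B$, we simply take $U=\{\alpha\}$.

For $n=\langle a,b\rangle$, the \emph{$n$-claims} are the atoms $p\in\W_a$ (the \emph{positive} claims) and the literals $\neg p$ with $p\in\W_b$ (the \emph{negative} claims). For the first five tasks, the table presents the set excluded by an instance as a union $\mc Y\cup\mc Z$. From the instance we compute an $n$ whose claims are the $p$ with $p^*\in\mc Y$ and the $\neg p$ with $p^*\in\mc Z$. We call $n$ the \emph{code} of the instance. So $p^*$ is excluded iff there is an $n$-claim about $p$. No circularity will arise from this: we define $B$ and $T$ using the $n$-claims for all $n$, and only then choose $\alpha$ and $h$.

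\begin{lem}\label{claims}
Let $n$ be the code of a $t$-instance.
\begin{enumerate}[a.]
\item If $t=\SI$, then $B$ refutes no $n$-claim. If $t=\IS$, then $T$ refutes none.
\item If $t=\HC$, then $B$ refutes no negative $n$-claim. If $t=\CR$, then $T$ refutes none. In both cases the set of positive $n$-claims is consistent with $T$.
\item If $t=\IC$, then the set of all $n$-claims is consistent with $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $B\vdash p$ gives $p^*\in0_{U\fp}$, that $T\vdash p$ gives $p^*\in U_\fp$, and that $T\vdash\neg p$ gives $p^*\in U_\fr$. So (a) and the first two assertions of (b) follow from the disjointness conditions on instances. In the remaining assertions, the translations of the claims are provable in the consistent theory $U\cup\W_i$.
\end{proof}

\section{Pour-El's Theorem for Non-Computable Witnesses}\label{positive}

\subsection{The Theorem}

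For computable $A$, the following result consists of Theorem 3.1 and the substantial half of Theorem 5.3 of~\cite{KV24}.

\begin{thm}\label{main}
Suppose $A\notin\DNC$.
\begin{enumerate}[a.]
\item If $U$ is $A$-effectively if-essentially $\mc F$-incomplete, then $U$ is $A$-effectively $\mc F(U)$-inseparable.
\item If $U$ is $A$-effectively essentially hereditarily $\mc X$-creative, then $U$ is strongly $A$-effectively $\mc X$-inseparable.
\end{enumerate}
\end{thm}

We adapt the diagonal theories of Kurahashi and Visser. Their theory knows what the witness will say about it, whereas ours only guess. Every guess leads to a legitimate instance, and the oracle can recognise a correct guess.

\begin{proof}
Let $i$ and $j$ be given. Write $\phi_e$ for $\{e\}(e)$ if this converges to a sentence. In that case, call $e$ \emph{positive} if $(\phi_e\in\W_i)\leq(\phi_e\in\W_j)$, and \emph{negative} if $(\phi_e\in\W_j)<(\phi_e\in\W_i)$. These are disjoint c.e.\ conditions. All that follows is uniform in $i$ and $j$.

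(a). Let $\Phi$ be the given witness and suppose that $(i,j)$ is an $\IS$-instance. Take a total computable $g$ with
\[
\W_{g(e)}=\begin{cases}U\cup\{\phi_e\}&\text{if $e$ is positive},\\ U\cup\{\neg\phi_e\}&\text{if $e$ is negative},\\ U&\text{otherwise}.\end{cases}
\]
Since $\W_i\cap U_\fr=\W_j\cap U_\fp=\emptyset$, every $\W_{g(e)}$ is a consistent finite extension of $U$. So $\Phi\circ g$ is a total $A$-computable function. As $A\notin\DNC$, there is an $e$ such that $\{e\}(e)$ converges to $\Phi(g(e))$. Using $A$, we search for such an $e$ and return $\phi_e$.

The sentence $\phi_e$ is independent of $\W_{g(e)}$, so $e$ is neither positive nor negative. Hence $\phi_e\notin\W_i\cup\W_j$. Also $\W_{g(e)}=U$, and therefore $\phi_e\in\mc F(U)$.

(b). Let $\Psi$ be the given witness and suppose that $(i,j)$ is an $\SI$-instance. Let $\W_{g_0(e)}$ be $\{\phi_e\}$ if $e$ is positive and empty otherwise. Let $\W_{g_1(e)}$ be $\{\phi_e\}$ if $e$ is negative and empty otherwise. For positive $e$ we have $\phi_e\notin U_\fr$, and for negative $e$ we have $\phi_e\notin0_{U\fp}$. So $(g_0(e),g_1(e))$ is always an $\HC$-instance. As before, we find an $e$ such that $\{e\}(e)$ converges to $\Psi(g_0(e),g_1(e))$. Then $\phi_e\in\mc X$ and $\phi_e\notin\W_{g_0(e)}\cup\W_{g_1(e)}$. Thus $\phi_e\notin\W_i\cup\W_j$.
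\end{proof}

\subsection{Finite Extensions}

One part of Pour-El's theorem holds for more oracles.

\begin{thm}\label{finite}
Suppose $A\notin\Cone$. If $U$ is $A$-effectively if-essentially $\mc X$-incomplete, then $U$ is $A$-effectively essentially $\mc X$-incomplete. Moreover, for c.e.\ $\mc X$,
\[
\Spec_\IF(U,\mc X)=\Spec_\IC(U,\mc X)\cup\bigl(\Spec_\EF(U,\mc X)\cap\Cone\bigr).
\]
\end{thm}

\begin{proof}
Let $\Phi$ be the given witness and let $\W_i$ be a consistent extension of $U$. For $n\notin K$, put $V_n:=U$. If $n$ enters $K$ at stage $s_n$, put
\[
V_n:=U\cup\{\phi\mid\phi\leq s_n,\ \W_i\vdash\phi\}\cup\{\neg\phi\mid\phi\leq s_n,\ \W_i\vdash\neg\phi\}.
\]
Each $V_n$ is a consistent finite extension of $U$, with an index computable from $i$ and $n$. Let $\psi_n$ be the value of $\Phi$ on this index. The function $n\mapsto\psi_n$ is total and $A$-computable. If $s_n<\psi_n$ held for all $n\in K$, then $A$ would compute $K$. So we can search for an $n\in K$ with $\psi_n\leq s_n$. If $\W_i$ decided this $\psi_n$, then so would $V_n$. Hence $\psi_n$ is a member of $\mc X$ that is independent of $\W_i$.

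By Lemma~\ref{easy}, it remains to show that each $A\in\Spec_\EF(U,\mc X)\cap\Cone$ computes an $\IF$-witness in $\mc X$. Every consistent finite extension has an independent sentence in $\mc X$. If $\mc X$ is c.e., we can search for one using $K$.
\end{proof}

The condition $A\notin\Cone$ cannot be weakened. Apply Theorem~\ref{pere} to $B=\emptyset$ and let $U=\{\alpha\}$. A fresh atom is independent of any consistent formula, while the set of all atoms is a complete c.e.\ theory. So $\Spec_\IC(U)=\emptyset$ and $\Spec_\IF(U)=\Cone$.

\subsection{An Example}

Theorem~\ref{main} applies to theories that have no computable witness, even in the absence of constraints. To see this, take $C$ non-computable and Turing incomplete in the next proposition. The proof uses Dekker's true stages~\cite{Dek54}.

\begin{prop}\label{cones}
For each c.e.\ set $C$ there is a finitely axiomatised $U$ such that $\Spec_t(U)=\{A\mid C\leq_{\rm T}A\}$ for every task $t$.
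\end{prop}

\begin{proof}
We may assume that $C$ is infinite, with injective computable enumeration $c_0,c_1,\dots$. Call $x$ \emph{true} if $c_y>c_x$ for all $y>x$. The true numbers form an infinite, co-c.e., $C$-computable set.

We use atoms $p_{n,x}$ with $n\leq x$. For each of them, wait until $x$ is seen not to be true or an $n$-claim about $p_{n,x}$ appears. If the former happens first, put $p_{n,x}$ into $B$. Otherwise, when the claim appears, put its negation into $B$. Then $B$ is consistent. Let $U=\{\alpha\}$.

Given an $\SI$-instance with code $n$, use $C$ to find a true $x\geq n$. By Lemma~\ref{claims}(a), there is no $n$-claim about $p_{n,x}$, so we may return $p_{n,x}^*$. Thus $C\in\Spec_\SI(U)$.

Conversely, let $\Phi$ be a partial $A$-computable $\EF$-witness, and let $m$ be given. For each conjunction $\delta$ that chooses one literal for every $p_{n,x}$ with $x<m$, wait until $B$ refutes $\delta$ or $\Phi(\delta^*)$ converges to a sentence. Let $b(m)$ bound the second indices of the atoms in the formulas $\Phi(\delta^*)^\circ$ so obtained. Some $\delta$ is consistent with $B$. Then $\Phi(\delta^*)^\circ$ contains an atom $p_{n,x}$ that $B+\delta$ does not decide, so $x$ is true and $m\leq x\leq b(m)$.

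Iterating $b$, the oracle $A$ finds for each $z$ an $M$ with at least $z+2$ true numbers below it. The greatest of these, say $x$, satisfies $c_x>z$. So $z\in C$ iff $z\in\{c_0,\dots,c_M\}$, and $C\leq_{\rm T}A$. Now apply Lemma~\ref{easy}.
\end{proof}

\section{The Range of Oracles is Optimal}\label{sharp}

There are no constraints on the witnesses in this section.

\subsection{A Separable Theory}

\begin{thm}\label{separable}
There are a consistent finitely axiomatised theory $U$ and a total computable sentence-valued function $\Lambda$ with the following properties.
\begin{enumerate}[a.]
\item $U_\fp$ and $U_\fr$ are computably separable.
\item If $(i,j)$ is an $\HC$-instance, then $\Lambda(i,j,k)\in\W_j$ for no $k$, and $\Lambda(i,j,k)\in\W_{i\fp}$ for at most one $k$.
\item $\Spec_\SI(U)=\Spec_\IS(U)=\emptyset$, and $\Spec_t(U)=\DNC$ for $t=\HC,\CR,\IC,\IF$.
\item If $V$ is a c.e.\ theory in the signature of $U$ and $U\cup V$ is consistent, then $V_\fp$ is creative.
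\end{enumerate}
\end{thm}

Taking $\W_j=\W_{i\fr}$ in (b), we obtain the sequence promised in the introduction: all but at most one of its terms are independent of $\W_i$.

\begin{proof}
We use atoms $p_{n,k}$. Those with first index $n$ form \emph{block $n$}. The \emph{options} of this block are the formulas $p_{n,k}$ and, for $k\neq l$, the formulas $\neg p_{n,k}\vee\neg p_{n,l}$. A \emph{selection} is a set of options with at most one from each block.

The union of any two selections is consistent. Indeed, make exactly those atoms true that are themselves members of the union. A block that contributes a disjunction then has at most one true atom.

Block $n$ waits for a negative $n$-claim $\neg p_{n,k}$, or for two positive $n$-claims $p_{n,k}$ and $p_{n,l}$ with $k\neq l$. On the first such event it \emph{acts}: it puts $p_{n,k}$, respectively $\neg p_{n,k}\vee\neg p_{n,l}$, into $B$ and stops. So $B$ is a c.e.\ selection. Let $U=\{\alpha\}$.

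(a). Let $Z$ be the set of formulas that follow from some selection. Then $Z$ contains the theorems of $B$. It contains no formula refuted by $B$, since any two selections are jointly consistent.

We show that $Z$ is computable. Suppose a selection $\Gamma$ proves $\phi$. Let $\Gamma'$ consist of the members of $\Gamma$ all of whose atoms occur in $\phi$. Each other member of $\Gamma$ can be made true by setting a single atom that occurs neither in $\phi$ nor elsewhere in $\Gamma$. So a model of $\Gamma'+\neg\phi$ would give a model of $\Gamma+\neg\phi$. Hence $\Gamma'\vdash\phi$, and there are only finitely many candidates for $\Gamma'$ to check. The required separator is $\{\theta\mid\theta^\circ\in Z\}$.

(b). Put $\Lambda(i,j,k):=p_{n,k}^*$, where $n$ is computed from $(i,j)$ as the code of an $\HC$-instance. If $(i,j)$ is an instance, then block $n$ never acts, by Lemma~\ref{claims}(b). This is the assertion.

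(c). A computable separator and its complement form an $\IS$-instance that excludes every sentence. So $\Spec_\IS(U)=\emptyset$, and Theorem~\ref{main}(a) gives $\Spec_\IF(U)\subseteq\DNC$. By (b) and Lemma~\ref{avoid}, $\DNC\subseteq\Spec_\HC(U)$. The rest follows from Lemma~\ref{easy}.

(d). We make a non-uniform case distinction in the style of Lachlan~\cite{Lac66}. Let $V=\W_i$. By the Recursion Theorem we may define a total computable $g$ in terms of its own index, as follows. Put $\xi_n:=\Lambda(i,g(n),0)$ and $\eta_n:=\Lambda(i,g(n),1)$. Enumerate
\[
M:=\{n\mid(\xi_n\in V_\fp)\leq(n\in K)\}
\]
without repetitions as $n_0,n_1,\dots$, and let
\[
\W_{g(n)}=\begin{cases}\{\xi_n\}&\text{if }(n\in K)<(\xi_n\in V_\fp),\\ \{\eta_n\}&\text{if $n=n_m$ for some $m\in K$},\\ \emptyset&\text{otherwise}.\end{cases}
\]
If $\W_{g(n)}$ is non-empty, then $(i,g(n))$ is not an $\HC$-instance, by (b). So the member of $\W_{g(n)}$ is in $V_\fp$. If $\W_{g(n)}$ is empty, then $(i,g(n))$ is an instance, so $\xi_n$ and $\eta_n$ are not both in $V_\fp$.

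It follows that, for $n\notin M$, we have $n\in K$ iff $\xi_n\in V_\fp$. For $n=n_m$ we have $\xi_n\in V_\fp$, and hence $m\in K$ iff $\eta_{n_m}\in V_\fp$. If $M$ is finite, the first equivalence gives $K\leq_{\rm m}V_\fp$. If $M$ is infinite, the second does. So $V_\fp$ is creative.
\end{proof}

\begin{cor}\label{exact}
For any oracle $A$, the following are equivalent.
\begin{enumerate}[a.]
\item $A\notin\DNC$.
\item For all $U$ and $\mc F$: if $U$ is $A$-effectively if-essentially $\mc F$-incomplete, then $U$ is $A$-effectively $\mc F(U)$-inseparable.
\item For all $U$ and $\mc X$: if $U$ is $A$-effectively essentially hereditarily $\mc X$-creative, then $U$ is strongly $A$-effectively $\mc X$-inseparable.
\item Every finitely axiomatised, $A$-effectively essentially incomplete $U$ is computably inseparable.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{main}, (a) implies (b) and (c). Clearly (b) implies (d). If (a) fails, the theory of Theorem~\ref{separable} refutes (b), (c) and (d).
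\end{proof}

\subsection{Incompleteness and Creativity}

Without constraints, the tasks $\IC$ and $\CR$ are equivalent at both ends of our scale. For $A\notin\DNC$ this follows from Theorem~\ref{main}. For $A\in\Cone$ it is the equivalence of essential incompleteness and essential undecidability~\cite{TMR53}. Nevertheless the equivalence fails for almost every oracle.

\begin{thm}\label{null}
There is a finitely axiomatised $U$ such that $\DNC\subseteq\Spec_\IC(U)$, while $\Spec_\CR(U)$ has measure zero.
\end{thm}

\begin{proof}
We keep the blocks of the previous proof. The options of block $n$ are now the disjunctions of $n+5$ literals on distinct atoms of the block. When $n$-claims about $n+5$ distinct atoms of block $n$ have appeared, the block takes one claim about each, puts the disjunction of their negations into $B$, and stops. Let $U=\{\alpha\}$. As before, the set $Z$ of consequences of selections is computable and contains the theorems of $B$.

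If $n$ is the code of an $\IC$-instance, then block $n$ never acts, by Lemma~\ref{claims}(c). So $p^*_{n,k}$ is excluded for at most $n+4$ values of $k$. Lemma~\ref{avoid} gives $\DNC\subseteq\Spec_\IC(U)$.

Suppose that the Borel set $\Spec_\CR(U)$ has positive measure. By countable additivity and the Lebesgue density theorem, there is one Turing functional $\Theta$ such that $\Theta^A$ is a $\CR$-witness for a set of oracles of measure greater than $9/10$. We define $i$ and $j$ by the Double Recursion Theorem. Enumerate $U$ into $\W_i$. Wait for finitely many computations showing that $\Theta^A(i,j)$ converges to a sentence on a set of measure greater than $9/10$. The wait ends, since otherwise $\W_i=U$ and $\W_j=\emptyset$, which is an instance. Give each of the finitely many outputs $\theta$ the measure of the oracles seen to produce it as its \emph{weight}.

\begin{itemize}
\item Suppose that the outputs with $\theta^\circ\notin Z$ have total weight greater than $2/5$. Put them into $\W_j$ and add nothing to $\W_i$. None of them is provable in $U$, so $(i,j)$ is an instance.
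\item Otherwise, the outputs with $\theta^\circ\in Z$ have total weight greater than $1/2$. For each of them find a finite selection $\Gamma_\theta\vdash\theta^\circ$. Call a valuation \emph{firm} for $\theta$ if it satisfies at least two literals in each member of $\Gamma_\theta$. A random valuation fails to be firm for $\theta$ with probability at most
\[
\sum_{w\geq5}(w+1)2^{-w}=\tfrac7{16}<\tfrac12.
\]
So a finite search yields a valuation that is firm for outputs of total weight greater than $1/4$. Put these outputs into $\W_i$ and leave $\W_j$ empty. By changing the valuation on at most one atom in each block we obtain a model of $B$. It still satisfies the relevant $\Gamma_\theta$. So $\W_i$ is consistent and $(i,j)$ is an instance.
\end{itemize}
In both cases $\Theta^A(i,j)$ is excluded on a set of measure greater than $1/4$. This contradicts the choice of $\Theta$.
\end{proof}

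\section{The Possible Spectra}\label{landscape}

We now show that, for c.e.\ constraints, Lemma~\ref{easy} and Theorems~\ref{main} and~\ref{finite} give all the relations between the seven spectra.

\subsection{The Classification}

\begin{defn}
A \emph{search problem} is a pair $(D,R)$ of co-c.e.\ sets $D\subseteq\omega$ and $R\subseteq\omega^2$. A \emph{solution} is a total function $f$ with $(m,f(m))\in R$ for all $m\in D$. A \emph{search class} is the class of oracles that compute a solution to some given search problem.
\end{defn}

A partial $A$-computable function that is correct on $D$ yields an $A$-computable solution: run it until it converges or the input leaves $D$. The empty class, the class of all oracles and $\DNC$ are search classes.

\begin{thm}\label{classification}
Let a class $\mc S_t$ of oracles be given for each of the seven tasks. There are a consistent c.e.\ theory $U$ and a c.e.\ set $\mc X$ with $\Spec_t(U,\mc X)=\mc S_t$ for all $t$ if and only if the following conditions hold.
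\begin{enumerate}[i.]
\item $\mc S_t$ is a search class for each $t\neq\IF$.
\item $\mc S_t\subseteq\mc S_u$ whenever $t\preceq u$.
\item $\mc S_\IC\subseteq\mc S_\IS\cup\DNC$ and $\mc S_\HC\subseteq\mc S_\SI\cup\DNC$.
\item $\mc S_\IF=\mc S_\IC\cup(\mc S_\EF\cap\Cone)$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Necessity.} Conditions (ii)--(iv) follow from Lemma~\ref{easy} and Theorems~\ref{main} and~\ref{finite}. For (i), let $t\neq\IF$. We make the inclusions demanded of an instance automatic by adding $U$, $U_\fp$, $U_\fr$ or $0_{U\fp}$ to the given c.e.\ sets, as appropriate. The inputs that then yield instances form a co-c.e.\ set $D$. If $\mc X$ is empty, so is the spectrum. Otherwise enumerate $\mc X$ as $\chi_0,\chi_1,\dots$, and let $(m,y)\in R$ iff the input $m$, so completed, does not exclude $\chi_y$. Then $\Spec_t(U,\mc X)$ is the search class of $(D,R)$.

\medskip
\emph{Sufficiency.} Call the six tasks other than $\IF$ \emph{types}. By (iv) and Theorem~\ref{finite}, it suffices to realise $\mc S_t$ for the types. For each type $u$, fix a search problem $(D_u,R_u)$ for $\mc S_u$, with decreasing computable approximations $D_u^s$ and $R_u^s$. We will label atoms with proposed answers to these problems. Correct answers will lead to atoms that are not excluded. Conversely, we will force a witness to reveal correct answers.

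\medskip
\emph{Step 1: the atoms.} There is an atom $p(t,n,\sigma,k)$ for each type $t$, all $n,k\in\omega$ and each function
\[
\sigma\colon\{(u,m)\mid u\text{ is a type},\ t\preceq u,\ m\leq n\}\to\omega.
\]
This atom has \emph{type} $t$ and belongs to the \emph{block} $(t,n)$. Let $P_t$ be the set of atoms of type $t$. The atom is \emph{discredited on $(u,m)$ at stage $s$} if $(u,m)$ is in the domain of $\sigma$, $m\in D_u^s$ and $(m,\sigma(u,m))\notin R_u^s$. It is \emph{active} at $s$ if it is not discredited on any pair at $s$. We note two facts.
\begin{enumerate}[(A)]
\item If $\sigma(u,m)=f_u(m)$ throughout, for solutions $f_u$ of $(D_u,R_u)$, then the atom is active at all sufficiently large stages. It is never discredited on a pair $(u,m)$ with $m\in D_u$.
\item If $m\in D_u$ and the atom is discredited on $(u,m)$ at $s$, then it is inactive at all stages from $s$ on.
\end{enumerate}
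In addition there is a \emph{switch} $q_{m,F}$ for each $m\in\omega$ and each finite set $F$ of blocks. Switches are atoms without a type.

\medskip
\emph{Step 2: the theory.} At stage $s$, each block $(t,n)$ with $n\leq s$ that has not yet acted inspects the $n$-claims enumerated so far about its active atoms. If possible, it \emph{acts} by issuing one clause, according to the following rules.
\begin{itemize}
\item For $t=\SI,\IS$: on a claim $\ell$, issue $\neg\ell$.
\item For $t=\HC,\CR$: on a negative claim $\neg p$, issue $p$; on two distinct positive claims $p$ and $p'$, issue $\neg p\vee\neg p'$.
\item For $t=\IC$: on claims $\ell$ and $\ell'$ about distinct atoms, issue $\neg\ell\vee\neg\ell'$.
\item For $t=\EF$: never act.
\end{itemize}
We cancel double negations. Define a valuation $v$ as follows. It satisfies the first literal of each issued clause, makes all other typed atoms true, and makes all switches false. Once a block acts, we know $v$ on that block.

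Let $u$ be a type, $m\in\omega$ and $F$ a finite set of blocks. The set $L(u,m,F)$ consists of the following literals, for the atoms $p$ of types $t\preceq u$:
\begin{itemize}
\item whichever of $p$ and $\neg p$ is true in $v$, if the block of $p$ acts;
\item $p$, if $p$ is discredited on $(u,m)$ at a stage before which its block has not acted;
\item $p$, if the block of $p$ is in $F$.
\end{itemize}
These sets are uniformly c.e. Call $(u,m,F)$ \emph{sound} if $m\in D_u$ and no block in $F$ ever acts. Soundness is co-c.e. If $(u,m,F)$ is sound, then $v$ satisfies $L(u,m,F)$. For the second item this is because, by (B), $p$ occurs in no issued clause.

Let $B$ be the set of clauses issued by blocks of types $\SI$ and $\HC$. Let $T$ consist of all issued clauses together with the axioms
\[
q_{m,F}\to\ell\quad\text{for }\ell\in L(\EF,m,F),\qquad\quad \neg q_{m,F}\quad\text{for unsound }(\EF,m,F).
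\]
Both theories are c.e., and $v$ is a model of $T$. Apply Theorem~\ref{pere} to $B$, in the language with all atoms and switches. We put
\[
U:=\alpha+T^*,\qquad \mc X:=\{p^*\mid p\text{ is a typed atom}\}.
\]
From now on we write $\Spec_t$ for $\Spec_t(U,\mc X)$.

\medskip
\emph{Step 3: $\mc S_t\subseteq\Spec_t$.} Let $A\in\mc S_t$. By (ii), $A$ computes solutions $f_u$ for all types $u\succeq t$. Let $p_{n,k}$ be the atom $p(t,n,\sigma,k)$ with $\sigma(u,m)=f_u(m)$. We can find it $A$-computably from $n$ and $k$.

Suppose $t\neq\EF$, and let $n$ be the code of a $t$-instance. By Lemma~\ref{claims}, the block $(t,n)$ never acts. By (A), each $p_{n,k}$ is active from some stage on. If $t$ is $\SI$ or $\IS$, it follows that there is no $n$-claim about $p_{n,0}$. We return $p_{n,0}^*$.

If $t$ is $\HC$, $\CR$ or $\IC$, it follows that there is an $n$-claim about $p_{n,k}$ for at most one $k$. If $A\in\DNC$, we use Lemma~\ref{avoid} to find a $k$ without a claim and return $p^*_{n,k}$. If $A\notin\DNC$, then (ii) and (iii) give $A\in\mc S_\SI$ in case $t=\HC$, and $A\in\mc S_\IS$ in the other two cases. The previous paragraph and Lemma~\ref{easy} then give $A\in\Spec_t$.

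Finally, suppose $t=\EF$, and let $\theta$ be consistent with $U$. Choose $n$ such that the block $(\EF,n)$ has no atom in $\theta^\circ$ and is not in $F$ for any switch $q_{m,F}$ in $\theta^\circ$. We return $p^*$, where $p:=p_{n,0}$. To see that this works, take a model of $T+\theta^\circ$. We may assume that all switches not occurring in $\theta^\circ$ are false in it. If $q_{m,F}$ is true in it, then $(\EF,m,F)$ is sound, and $p$ does not occur in $L(\EF,m,F)$, by (A) and the choice of $n$. Nor does $p$ occur in $\theta^\circ$ or in an issued clause. So changing the value of $p$ gives another model of $T+\theta^\circ$. Hence $p^*$ is independent of $U+\theta$.

\medskip
\emph{Step 4: instances that exclude unwanted atoms.} Let $(u,m,F)$ be sound and put $L:=L(u,m,F)$. We compute a $u$-instance that excludes $p^*$ whenever $p$ occurs in $L$ or has a type $t\not\preceq u$. Let $L^+:=\{p\mid p\in L\}$ and $L^-:=\{p\mid\neg p\in L\}$, where $p$ ranges over atoms. Let $Q:=P_\HC\cup P_\CR\cup P_\IC\cup P_\EF$. We use the following sets, theories and sentence.
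\[
\begin{array}{ll}
u=\SI: & \bigl(0_{U\fp}\cup(L^+\cup Q)^*,\ \ U_\fr\cup(L^-\cup P_\IS)^*\bigr)\\[2pt]
u=\IS: & \bigl(U_\fp\cup(L^+\cup Q)^*,\ \ U_\fr\cup(L^-)^*\bigr)\\[2pt]
u=\HC: & \bigl(\alpha+L^*,\ \ (L^-\cup P_\IS\cup P_\CR\cup P_\IC\cup P_\EF)^*\bigr)\\[2pt]
u=\CR: & \bigl(U+L^*,\ \ (L^-\cup P_\IC\cup P_\EF)^*\bigr)\\[2pt]
u=\IC: & U+L^*+P_\EF^*\\[2pt]
u=\EF: & q_{m,F}^*
\end{array}
\]
Each line excludes what is required. We check that each is an instance. Recall that $v$ satisfies $T+L$. So $T+L$ refutes no member of $L^+$ and proves no member of $L^-$. Also, when all switches are false, $T$ imposes at most one clause on each block and nothing else.
\begin{itemize}
\item By the form of the clauses, $T$ refutes no atom in $Q$. This settles $u=\IS$.
\item For $u=\SI,\HC$, no atom of type $\IS$, $\CR$, $\IC$ or $\EF$ occurs in the consistent theory $B+L$, so it proves none of them. Together with the previous item, this settles these two cases.
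\item For $u=\CR$, no atom of type $\IC$ or $\EF$ occurs in $L$. A clause on two distinct atoms decides no atom. So $T+L$ proves no atom of these types.
\item For $u=\IC$, the valuation $v$ satisfies $T+L+P_\EF$.
\item For $u=\EF$, the valuation $v$ remains a model of $T$ when $q_{m,F}$ is made true.
\end{itemize}

\emph{Step 5: $\Spec_u\subseteq\mc S_u$.} Let $\Phi$ be a partial $A$-computable $u$-witness in $\mc X$, and let $m\in D_u$. Start with $F=\emptyset$, so that $(u,m,F)$ is sound. Apply $\Phi$ to the instance of Step 4, and find an atom $p=p(t,n,\sigma,k)$ such that $p^*$ is the output. Then $t\preceq u$, and $p$ does not occur in $L(u,m,F)$. So the block $(t,n)$ never acts and is not in $F$, and $p$ is never discredited on $(u,m)$.

If $n\geq m$, it follows that $(m,\sigma(u,m))\in R_u$, and we return $\sigma(u,m)$. If $n<m$, we add $(t,n)$ to $F$ and repeat. The new triple is again sound, because this block never acts. There are only $6m$ blocks with $n<m$, so the process ends. Hence $A$ computes a solution of $(D_u,R_u)$.
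\end{proof}

\subsection{Consequences}

We first read off the valid implications for each oracle.

\begin{cor}\label{three}
Let $A$ be an oracle and let $t$ and $u$ be tasks. Then $A\in\Spec_t(U,\mc X)$ implies $A\in\Spec_u(U,\mc X)$, for all $U$ and all c.e.\ $\mc X$, if and only if $u$ can be reached from $t$ by going up in $\preceq$ and following these additional arrows:
\begin{itemize}
\item $\HC\to\SI$ and $\IF\to\IS$, if $A\notin\DNC$;
\item $\IF\to\IC$, if $A\in\DNC\setminus\Cone$;
\item $\EF\to\IF$, if $A\in\Cone$.
\end{itemize}
\end{cor}

\begin{proof}
The arrows are valid by Theorems~\ref{main} and~\ref{finite}. For the converse, let $Y$ be the set of tasks reachable from $t$. Let $\mc S$ be $\DNC$ if $A\in\DNC$, and the class of all oracles otherwise. For $w\neq\IF$, put $\mc S_w:=\mc S$ if $w\in Y$ and $\mc S_w:=\emptyset$ if not. Define $\mc S_\IF$ by condition (iv). The closure properties of $Y$ give conditions (ii) and (iii), and also that $A\in\mc S_w$ iff $w\in Y$, for all seven tasks $w$. Apply Theorem~\ref{classification}.
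\end{proof}

Theorem~\ref{main} allows the oracle in the conclusion as well as in the hypothesis. We can also say when it may be dropped from the conclusion. Call $A$ \emph{low for search} if every search problem with an $A$-computable solution has a computable solution.

\begin{cor}\label{low}
For any oracle $A$, the following are equivalent.
\begin{enumerate}[a.]
\item $A$ is low for search.
\item For all $U$ and all c.e.\ $\mc X$: if $U$ is $A$-effectively if-essentially $\mc X$-incomplete, then $U$ is effectively $\mc X$-inseparable.
\end{enumerate}
Every $2$-generic set satisfies these conditions, so they hold for comeagre many $A$.
\end{cor}

\begin{proof}
Assume (a). Since $\DNC$ is a search class without computable members, $A\notin\DNC$. So $A\in\Spec_\IF(U,\mc X)$ gives $A\in\Spec_\IS(U,\mc X)$, by Theorem~\ref{main}. The latter is a search class, and hence contains $\emptyset$.

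Assume (b), and let $\mc S$ be a search class containing $A$. By Theorem~\ref{classification}, there are $U$ and a c.e.\ $\mc X$ all of whose spectra equal $\mc S$. Then (b) gives $\emptyset\in\mc S$.

The last assertion is proved as Franklin and Solomon~\cite{FS14} prove that $2$-generic sets are low for isomorphism. Let $A$ be $2$-generic and let $\Theta^A$ solve $(D,R)$. Consider the strings $\tau$ such that either $\Theta^\tau$ gives a wrong answer at some $m\in D$, or there is an $m$ at which no extension of $\tau$ makes $\Theta$ converge. They form a $\Sigma^0_2$ set containing no initial segment of $A$. So some initial segment $\rho$ of $A$ has no extension in this set. Given $m$, search for $\tau\supseteq\rho$ such that $\Theta^\tau(m)$ converges, and return the value. This is a computable solution.
\end{proof}

The counterexamples in this section use the constraint $\mc X$, unlike those of Sections~\ref{positive} and~\ref{sharp}. Without it there are further relations, such as the agreement of $\IC$ and $\CR$ on $\Cone$. We have not classified the unconstrained spectra. In particular, the following remains open.

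\begin{prob}
For which oracles $A$ is every $A$-effectively essentially incomplete theory $A$-effectively essentially creative? This holds outside $\DNC$ and inside $\Cone$, but by Theorem~\ref{null} only on a set of measure zero.
\end{prob}

\begin{figure}[ht]
\centering
$\begin{array}{ll}
A\notin\DNC: & (\SI\Leftrightarrow\HC)\ \Rightarrow\ (\IS\Leftrightarrow\CR\Leftrightarrow\IC\Leftrightarrow\IF)\ \Rightarrow\ \EF\\[5pt]
A\in\DNC\setminus\Cone: & \SI\ \Rightarrow\ \{\HC,\IS\}\ \Rightarrow\ \CR\ \Rightarrow\ (\IC\Leftrightarrow\IF)\ \Rightarrow\ \EF\\[5pt]
A\in\Cone: & \SI\ \Rightarrow\ \{\HC,\IS\}\ \Rightarrow\ \CR\ \Rightarrow\ \IC\ \Rightarrow\ (\IF\Leftrightarrow\EF)
\end{array}$
\caption{The implications between the $A$-effective notions with a c.e.\ constraint. No one-way arrow reverses, and the notions in braces are incomparable.}\label{fig}
\end{figure}

\end{document}
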